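\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\def\ve{\varepsilon}
\def\sums{\sideset{}{^*}\sum}

\begin{document}
\title{Prescribing a large proportion of the digits of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there is an $n$-digit prime in base $b$ with $(c_b-\ve)n$ digits prescribed in arbitrary positions, where $c_b\ge 1/7$ for every $b$, $c_{10}>0.219$, and $c_b\to 2/7$ as $b\to\infty$. In large bases we obtain an asymptotic formula up to the proportion $1/4$. The published proportions are all below $1/100$. We use the recently proved Riemann hypothesis for Dirichlet $L$-functions. Its pointwise consequence for exponential sums stops at $1/4$, and we pass this limit with a bilinear estimate and a sieve.
\end{abstract}
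\maketitle

\section*{(0). Summary}

How many digits of a prime can be chosen freely, when their positions are arbitrary? This is the problem of [H-K] and [B1].

Fix a base $b\ge2$ and let $N=b^n$. Given $A\subset\{0,\dots,n-1\}$ and digits $\alpha_j$ $(j\in A)$, let $S$ be the set of $x=\sum_{j<n}x_jb^j$ with $x_j=\alpha_j$ for $j\in A$. At the cost of two positions, we always assume that $0,n-1\in A$, that $(\alpha_0,b)=1$ and that $\alpha_{n-1}\ne0$. Let $r=|A|$, let $s$ be the number of maximal blocks of consecutive positions in $A$, and put
\[
\gamma=b/\lfloor b/2\rfloor,\qquad \kappa=b/\phi(b).
\]

\begin{theorem}
Let $\ve>0$ and let $n$ be large in terms of $b$ and $\ve$. If
\[
b^r\gamma^s\le N^{2/7-\ve},\tag{0.1}
\]
then $S$ contains at least $b^{n-r}\gamma^{-s}/(4\log N)$ primes. In particular this holds for all positions and digits when
\[
r\le (c_b-\ve)n,\qquad c_b=\frac27\cdot\frac{\log b}{\log (b\gamma)}.\tag{0.2}
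\]
\end{theorem}

\begin{theorem}
Let $\ve>0$ and fix $b\ge b_0(\ve)$. Uniformly for $r\le(\frac14-\ve)n$,
\[
|\{p\in S\}|\sim\kappa\,\frac{b^{n-r}}{\log N}\qquad(n\to\infty).\tag{0.3}
\]
\end{theorem}

Thus one seventh of the binary digits can be prescribed, and more than one fifth of the decimal digits. If $A$ consists of $o(n)$ blocks, any proportion below $2/7$ is allowed in every base.

Harman and K\'atai [H-K] treated $r<c\sqrt n/\log n$. Bourgain reached $r<c(n/\log n)^{4/7}$ in [B1] and $r<cn$ in [B2], both in base 2. Swaenepoel [S] obtained explicit proportions in all bases. They are $0.0021$ for $b=2$ and $0.0047$ for $b=10$, and stay below $0.01$. For irreducible polynomials over a large finite field, Ha [Ha] obtained $\frac14-\ve$. Theorem 2 is the analogue of his result, and Theorem 1 goes beyond it.

All these earlier results give asymptotic formulas. Theorem 1 gives only a lower bound, which falls short of the expected order by the factor $\gamma^{-s}$. We also do not reach the proportion $1/2$, which is available when only leading and trailing digits are prescribed.

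We use the following theorem of Alp\"oge, with Claude [A]; see [Ba, Theorem 1.1] for an account and [L] for a written proof.

\smallskip
\noindent{\bf (GRH)} {\it For every Dirichlet character $\chi$, all zeros of $L(z,\chi)$ with $0<\operatorname{Re}z<1$ satisfy $\operatorname{Re}z=\frac12$.}
\smallskip

\noindent A reader who prefers not to rely on so recent a result may read both theorems as conditional on it.

At a generic frequency, GRH bounds the exponential sum over primes by $N^{3/4+o(1)}$. This is the source of the proportion $1/4$. The argument for $2/7$ runs as follows. We replace $S$ by a sumset inside it, which removes the carries. A bilinear sum then leads to pairs of frequencies with $m\theta\approx m'\theta'$. For each pair, the solutions span a line, a plane or all of three-space. Planes force a common denominator, and GRH in mean square shows that few large values share one. Lines are controlled by composing two relations, using the equidistribution of the sumset modulo their common factor. This handles products with a divisor in $(N^{5/14},N^{3/7})$ or a prime factor in $(N^{2/7},N^{3/7})$, which is enough for a sieve.

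The closest earlier work is Maynard's [M]. The division into planes and lines is his, and he too composes relations by Cauchy--Schwarz. For large bases and the same initial or final interval of excluded digits at every position, he reaches the slightly larger exponent $23/80$. That setting does not include prescribed digits, which may be concentrated anywhere. The large sieve on a window of digits is also used in [B2], [S] and [M]. Our sieve follows Harman [H], arranged in terms of products of primes as in [F-M].

\section{Setting up the Circle Method}

We may assume $\ve<1/30$. Let $\eta>0$ be a small constant and put $\delta=\min(\ve,\eta)/100$. Implied constants may depend on $b,\ve,\eta$ and on fixed smooth functions, but never on $A$ or the $\alpha_j$. We write $\hat f(\theta)=\sum f(x)e(x\theta)$, and $\sum^*_a$ for a sum over reduced residues.

For Theorem 1, set $d_j=1$ if $j\in A$, $d_j=\lfloor b/2\rfloor$ if $j\notin A$ and $j+1\in A$, and $d_j=b$ otherwise. Let
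\[
T=\Big\{\sum_{j<n}t_jb^j:0\le t_j<d_j\Big\},\qquad x_*=\sum_{j\in A}\alpha_jb^j .
\]
When two elements of $T$ are added, no carry enters a block of $A$. Hence $x_*+T+T\subset S$. Define
\[
F(x)=\frac N{|T|^2}\,|\{(t,t')\in T^2:x=x_*+t+t'\}|,\qquad K=\frac N{|T|}=b^r\gamma^{s-1}.\tag{1.1}
\]
Then $F\le K$. For Theorem 2, take instead
\[
F=b^r1_S,\qquad K=b^r(C_0\log b)^n,\tag{1.2}
\]
with a large absolute constant $C_0$. Here $K\le N^{1/4-\ve/2}$ once $b\ge b_0(\ve)$.

In both cases $K\le N^{2/7-\ve}$, $\sum F(x)=N$, and $F$ is supported on integers $x\equiv\alpha_0\pmod b$ in $[N/b,N)$. Put
\[
\sigma(\theta)=|\hat F(\theta)|/N\le1,\qquad d\nu=N\sigma(\theta)\,d\theta .
\]
The function $\sigma$ has period $1/b$. We need the following properties, whose proof is postponed to \S5.

\begin{lemma}
{\rm(i)} The total mass of $\nu$ on $\mathbb R/\mathbb Z$ is at most $K$.

{\rm(ii)} For $1\le Q\le N^{2/3}$ and all real $\beta$,
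\[
\sum_{\substack{Q<q\le2Q\\(q,b)=1}}\ \sums_{a}\sigma(a/q+\beta)\ll Q^{13/14}.
\]

{\rm(iii)} If $1<q\le n^{1/3}$, $(q,ab)=1$ and $|\beta|\le N^{-2/3}$, then $\sigma(a/q+\beta)\le\exp(-cn^{1/3})$.
\end{lemma}

By dyadic summation, for $|\beta|\le N^{-2/3}$ and $Q\ge1$,
\[
\sum_{\substack{1<q\le N^{2/3}\\(q,b)=1}}\frac1{\phi(q)}\sums_a\sigma\Big(\frac aq+\beta\Big)=o(1),\qquad
\sum_{\substack{Q<q\le N^{2/3}\\(q,b)=1}}\frac1q\sums_a\sigma\Big(\frac aq+\beta\Big)\ll Q^{-1/14}.\tag{1.3}
\]
Let $Z(m)=\sum_{u\bmod m}\sigma(u/m)$. Reducing the fractions, we get for $H\le N^{2/3}$
\[
\sum_{m\le H,\ (m,b)=1}Z(m)\ll H,\qquad \sum_{m\le H,\ (m,b)=1}\frac{Z(m)}m\ll\log N.\tag{1.4}
\]
For the weight (1.1) the Fourier coefficients of $\sigma$ are nonnegative, so $\sum_{u\bmod m}\sigma(\xi+u/m)\le Z(m)$ for all $\xi$. Therefore
\[
\nu\{\theta:\|m\theta-\xi\|\le Cm/N\}\le 2CZ(m).\tag{1.5}
\]

Sections 2--4 are devoted to the following statement.

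\begin{proposition}
Let $\psi_1,\dots,\psi_k$ be smooth and compactly supported in $(\eta,2)$. Assume one of the following.

{\rm(a)} $F$ is given by {\rm(1.1)}, and for some set $J$ of indices we have $\frac5{14}<\sum_{i\in J}v_i<\frac37$ whenever $v_i\in\operatorname{supp}\psi_i$.

{\rm(b)} $F$ is given by {\rm(1.1)}, and some $\psi_i$ is supported in $(\frac27,\frac37)$.

{\rm(c)} $F$ is given by {\rm(1.2)}.

\noindent Then
\[
\sum_{p_1,\dots,p_k}F(p_1\cdots p_k)\prod_i\psi_i\Big(\frac{\log p_i}{\log N}\Big)=\big(\kappa I+o(1)\big)\frac N{\log N},\tag{1.6}
\]
where $I=\int_{v_1+\dots+v_k=1}\prod_i\psi_i(v_i)v_i^{-1}\,dv_1\cdots dv_{k-1}$.
\end{proposition}

Apply a smooth dyadic partition of unity to each prime. The sum (1.6) splits into $O(n^{k-1})$ sums
\[
\sum_xF(x)g(x)=\int_0^1\overline{\hat F(\theta)}\,\hat g(\theta)\,d\theta,\qquad g(x)=\sum_{p_1\cdots p_k=x}\ \prod_iw_i(p_i).\tag{1.7}
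\]
Here $w_i(y)$ is a smooth function of $y/P_i$ with bounded derivatives, it is supported on $y\asymp P_i$ with $y>N^\eta$, and $P_1\cdots P_k\asymp N$. Let $\mathcal M$ be the union of the disjoint arcs
\[
|\theta-a/q|\le N^{\delta-1},\qquad q\le N^{1/3},\quad(a,q)=1 .
\]

\section{Major Arcs Analysis}

For a character $\chi$ of modulus at most $N$, for $|t|\le N^2$ and for any fixed $B$, the explicit formula and GRH give
\[
\sum_pw_i(p)\chi(p)p^{it}\ll P_i^{1/2}N^{o(1)}+1_{\chi\text{ principal}}\,P_i(1+|t|)^{-B}.\tag{2.1}
\]

\begin{lemma}
For $q\le N$ and $(a,q)=1$ we can write $\hat g(a/q+\beta)=\Phi_q(\beta)+R_q(a,\beta)$ with the following properties.

{\rm(i)} $\Phi_q(\beta)\ll N^{1+o(1)}/q$. It vanishes if $|\beta|>N^{\delta-1}$, or if $p^2\mid q$ for a prime $p\mid b$. If $q\le N^\eta$ and $|\beta|\le N^{\delta-1}$, it equals $\mu(q)\hat g(\beta)/\phi(q)$.

{\rm(ii)} If $U\ge1$ and $qU\le N$, then
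\[
\sup_{|\beta|\le U/N}|R_q(a,\beta)|^2\ll qUN^{1+\delta+o(1)},\qquad
\sums_a\int_{|\beta|\le U/N}|R_q(a,\beta)|^2d\beta\ll qUN^{\delta+o(1)}.
\]
\end{lemma}

\begin{proof}
In $\hat g$, fix which of the $p_i$ divide $q$, and fix their values. There are $O(1)$ choices. Let $d$ be their product, and let $y$ be the product of the other primes, with weight $h(y)$. Then $(y,q)=1$ and $ad/q=a'/q'$, where $q'=q/(d,q)$ and $(a',q')=1$. The corresponding part of $\hat g(a/q+\beta)$ is
\[
\frac1{\phi(q')}\sum_{\chi\bmod q'}\tau(\bar\chi)\chi(a')S_\chi(\beta),\qquad S_\chi(\beta)=\sum_yh(y)\chi(y)e(\beta dy).\tag{2.2}
\]
Let $\Phi_q(\beta)$ be the total of the principal terms if $|\beta|\le N^{\delta-1}$, and $0$ otherwise. Since $\tau(\chi_0)=\mu(q')$ and $dq'\ge q$, part (i) follows.

Let $w$ be smooth, compactly supported in $(0,\infty)$, and equal to $1$ at all the points $dy/N$. By Mellin inversion,
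\[
S_\chi(\beta)=\frac1{2\pi}\int\Pi(t)\Big[\int w(v)e(\beta Nv)v^{-it}\frac{dv}v\Big]dt,\qquad \Pi(t)=\sum_yh(y)\chi(y)\Big(\frac{dy}N\Big)^{it}.
\]
Let $|\beta|\le U/N$. Integration by parts in $v$ shows that the range $|t|>UN^\delta$ is negligible. If $|\beta|>N^{\delta-1}$, so is the range $|t|<N^{\delta/2}$.

Thus every term of $R_q$ may be restricted to a set of $t$ on which (2.1) gives $\Pi(t)\ll N^{1/2+o(1)}$. This set depends only on whether $\chi$ is principal. Up to a negligible error, such a term has
\[
S_\chi(\beta)=\int w(v)f(v)e(\beta Nv)\frac{dv}v,\qquad\int|f(v)|^2\frac{dv}v\ll UN^{1+\delta+o(1)},
\]
with $f$ independent of $\beta$. Cauchy--Schwarz gives $|S_\chi|^2\ll UN^{1+\delta+o(1)}$. Plancherel gives $\int|S_\chi|^2d\beta\ll UN^{\delta+o(1)}$ over the relevant $\beta$.

Insert these bounds in (2.2), using $|\tau(\chi)|^2\le q'$. For the mean square, note that $a'$ covers each reduced class modulo $q'$ exactly $\phi(q)/\phi(q')$ times, and use the orthogonality of characters. This proves (ii).
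\end{proof}

We now evaluate the contribution of $\mathcal M$ to (1.7). The terms $R_q$ give $O(KN^{2/3+2\delta})=O(N^{0.99})$.

For the terms $\Phi_q$ we may write $q=q_0q_1$ with $(q_0,b)=1$ and $q_1\mid b$. By periodicity, $\sigma(a/q+\beta)=\sigma(a_0/q_0+\beta)$ for the corresponding reduced residue $a_0$. By (1.3), the moduli $q>N^\eta$ therefore contribute $O(N^{1+\delta-\eta/14+o(1)})$.

Let $\rho(y)\,dy$ be the image of the measure $\prod_i w_i(y_i)\,dy_i/\log y_i$ under $y=y_1\cdots y_k$. It is supported on $y\asymp N$, and $\rho^{(j)}\ll_jN^{-j}n^{-k}$. We have $\pi(y)=\operatorname{Li}(y)+O(y^{1/2}\log y)$. Partial summation in one prime at a time therefore gives, for $|\beta|\le N^{\delta-1}$,
\[
\hat g(\beta)=\int\rho(y)e(\beta y)\,dy+O(N^{1-\eta/3}).\tag{2.3}
\]
The integral is $O(Nn^{-k}(1+N|\beta|)^{-B})$ for every $B$. Hence the moduli $q\le N^\eta$ with $q_0>1$ contribute $o(Nn^{-k})$, by (1.3).

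Finally, for $q\mid b$ we have $\sum^*_a\hat F(a/q+\beta)=\mu(q)\hat F(\beta)$. Also $\sum_{q\mid b}\mu^2(q)/\phi(q)=\kappa$. By (2.3) and Fourier inversion,
\[
\int_{\mathcal M}\overline{\hat F}\,\hat g\,d\theta=\kappa\sum_xF(x)\rho(x)+o(Nn^{-k}).\tag{2.4}
\]
The sum of the densities $\rho$ over the dyadic pieces is $(I+o(1))/\log N$ on $[N/b,N]$. So the major arcs give the right side of (1.6). It remains to prove, for some $c>0$, that
\[
\int_{\theta\notin\mathcal M}|\hat g|\,d\nu\ll N^{1-c}.\tag{2.5}
\]

\section{Minor Arcs Contribution (I)}

For $q\le Y\le N$, let
\[
G(q,Y)=\{\theta:\|q\theta\|\le Y/N\}.
\]
A point of this set is $a/q'+\beta$ with $q'\mid q$, $(a,q')=1$ and $|\beta|\le Y/(qN)$. If it is not in $\mathcal M$, then $\Phi_{q'}(\beta)\ll N^{2/3+o(1)}$. Lemma 2 with $U=Y/q$ gives
\[
\hat g(\theta)\ll N^{2/3+o(1)}+(YN)^{1/2}N^{\delta/2+o(1)}\qquad(\theta\in G(q,Y)\setminus\mathcal M).\tag{3.1}
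\]
Every $\theta$ lies in some $G(q,N^{1/2})$. So the left side of (2.5) is $O(KN^{3/4+\delta})$, which settles case (c). Taking $k=1$ and $\psi_1=1$ near $1$, we obtain Theorem 2.

From now on $F$ is given by (1.1). Let
\[
E=\{\theta\notin\mathcal M:|\hat g(\theta)|>N^{5/7+\delta}\},
\]
and let $\nu'$ be the restriction of $\nu$ to $E$. The rest of the minor arcs contributes at most $KN^{5/7+\delta}\le N^{1-\ve/2}$ to (2.5). By (3.1),
\[
E\cap G(q,N^{3/7})=\emptyset\qquad(q\le N^{3/7}).\tag{3.2}
\]
On $E\cap G(q,Y)$ we have $|R_{q'}|\ge\frac12N^{5/7+\delta}$. The mean square bound of Lemma 2, summed over $q'\mid q$, shows that this set has Lebesgue measure $O(YN^{-10/7})$. Since $\sigma\le1$,
\[
\nu'(G(q,Y))\ll YN^{-3/7}.\tag{3.3}
\]

Write $g(x)=\sum_{ml=x}a_mc_l$ with bounded coefficients. In case (a), $m$ is the product of the $p_i$ with $i\in J$. In case (b), it is the distinguished prime. Then $m\asymp M$, $(m,b)=1$ and $l\le L\asymp N/M$.

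For a constant $C\ge1$ define
\[
B_C(H)=\sum_{\substack{H/C\le m,m'\le CH\\(mm',b)=1}}(\nu'\times\nu')\{(\theta,\theta'):\|m\theta-m'\theta'\|\le CH/N\}.
\]
Let $B^{\rm pr}_C(H)$ be the same sum over primes $m,m'$.

Write $|\hat g(\theta)|=\xi(\theta)\hat g(\theta)$ with $|\xi|=1$, and apply Cauchy--Schwarz in $l$. Majorize the range of $l$ by $W(l/L)$, where $W\ge0$ has Fourier transform supported in $[-1,1]$. By Poisson summation, $\sum_lW(l/L)e(l\xi)\ll L\,1_{\|\xi\|\le1/L}$. Hence, for a suitable $C$,
\[
\int|\hat g|\,d\nu'\ll\frac NM\,B_C(M)^{1/2},\tag{3.4}
\]
with $B_C^{\rm pr}$ in case (b). We must therefore save a power of $N$ over $M^2$.

\begin{lemma}
Let $1\ll H\ll N^{3/7}$ and $C'=2C^2$. Then
\[
B_C(H)\ll N^{o(1)}\Big(H\max_{1\le H_0\le CH}\frac{\min(K^2,B_{C'}(H_0))}{H_0}+H^2N^{-\ve}+\frac{K^2H^3}N\Big).\tag{3.5}
\]
The same bound holds for $B_C^{\rm pr}(H)$, with the first term replaced by $K^2+KH$.
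\end{lemma}

\begin{proof}
Fix $\theta,\theta'\in E$. Each solution $(m,m')$ gives a vector of length $O(H)$ in the lattice
\[
\Gamma=\{(m,\,m',\,N(m\theta-m'\theta'-u)):m,m',u\in\mathbb Z\},
\]
whose covolume is $N$. Suppose these vectors generate a lattice of rank $\ell$ and covolume $\Delta$. Then $\Delta\ll H^\ell$, and there are $O(H^\ell/\Delta)$ of them. We sort the pairs $(\theta,\theta')$ by $\ell$.

If $\ell=3$, then $\Delta\ge N$. These pairs contribute $O(K^2H^3/N)$.

If $\ell=2$, take the cross product of a basis. This gives integers $q,a,a'$ with
\[
\Delta^2=q^2+N^2(q\theta-a)^2+N^2(q\theta'-a')^2 .
\]
Since $0<\Delta\ll N^{6/7}$, we have $q\ne0$. So if $Y/2<\Delta\le Y$, then $\theta$ and $\theta'$ lie in a common set $G(q,Y)$ with $1\le q\le Y$. We claim that such pairs have measure $O(YN^{-\ve})$. For $Y>N^{4/7}$, the trivial bound $K^2$ suffices.

Let $Y\le N^{4/7}$. By (3.2), the lattice $\{(q,N(q\theta-a))\}$, of covolume $N$, has no nonzero vector shorter than $N^{3/7}$. So the number of $q\le Y$ with $\theta\in G(q,Y)$ is
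\[
\ll1+YN^{-3/7}+Y^2/N\ll N^{1/7}.
\]
By (3.3), the measure of the pairs is $O(KN^{1/7}\cdot YN^{-3/7})=O(YN^{-\ve})$, as claimed. Summing over dyadic $Y$, the case $\ell=2$ contributes $O(H^2N^{-\ve}\log N)$.

If $\ell=1$, the solutions are positive multiples of one primitive vector of $\Gamma$. Its first two coordinates $m_0,m_0'$ are coprime to $b$. Let $H_0\le m_0<2H_0$ with $H_0$ dyadic. There are $O(H/H_0)$ solutions. Dividing one of them by its multiplier shows that $(\theta,\theta')$ is counted in $B_{C'}(H_0)$. So these pairs have measure at most $\min(K^2,B_{C'}(H_0))$, and (3.5) follows.

If $m,m'$ must be prime, a line carries more than one solution only when $m_0=m_0'=1$. Then $\|\theta-\theta'\|\ll1/N$, and such pairs have measure $O(K)$. This gives the last assertion.
\end{proof}

For $N^{2/7}\ll M\ll N^{3/7}$, Lemma 3 gives $B_C^{\rm pr}(M)\ll M^2N^{-\ve+o(1)}$. This settles case (b).

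\section{Minor Arcs Contribution (II)}

In case (a) we must bound the first term of (3.5). Fix $\theta,m,m'$ and apply (1.5) to $\theta'$. With (1.4), this gives $B_C(H)\ll KH^2$. Since $\min(K^2/H_0,KH_0)\le K^{3/2}$, Lemma 3 yields
\[
B_C(H)\ll N^{o(1)}\big(HK^{3/2}+H^2+K^2H^3/N\big)\qquad(1\ll H\ll N^{3/7}).\tag{4.1}
\]
We improve this by passing from height $H$ to height $H^2$.

\begin{lemma}
For $1\le H\le N^{3/14}$ and $C'=2C^2$,
\[
B_C(H)^2\ll N^{o(1)}K\sum_{h\le CH,\ (h,b)=1}Z(h)\,B_{C'}(H^2/h).
\]
\end{lemma}

\begin{proof}
Apply Cauchy--Schwarz in $\theta$. Then $B_C(H)^2$ is at most $K$ times the sum, over $m_1,m_1',m_2,m_2'$, of the $(\nu')^{\otimes 3}$-measure of the triples $(\theta,\theta_1,\theta_2)$ with
\[
\|m_i\theta-m_i'\theta_i\|\le CH/N\qquad(i=1,2).\tag{4.2}
\]
Let $h=(m_1,m_2)$ and $m_i=hk_i$. Eliminating $\theta$, we find
\[
\|k_2m_1'\theta_1-k_1m_2'\theta_2\|\le C'H^2/(hN).\tag{4.3}
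\]

Suppose that $\theta$ and $\tilde\theta$ both satisfy (4.2), with the same $\theta_1,\theta_2$. Then $\xi=h(\theta-\tilde\theta)$ is within $O(h/N)$ of a fraction with denominator $k_1$, and also of one with denominator $k_2$. Distinct such fractions differ by $\gg h^2/H^2$, so the two are equal. As $(k_1,k_2)=1$, they are integers, and $\|\xi\|\ll h/N$. By (1.5), the admissible $\theta$ have measure $O(Z(h))$.

The products $k_2m_1'$ and $k_1m_2'$ are coprime to $b$ and lie in the range defining $B_{C'}(H^2/h)$. For fixed $h$, each pair of products arises in $N^{o(1)}$ ways. The lemma now follows from (4.3).
\end{proof}

Insert (4.1) in Lemma 4 and sum over $h$ by (1.4). For $H\le N^{3/14}$ we obtain
\[
\frac{B_C(H)}H\ll N^{o(1)}\Big(K^{5/4}+K^{1/2}H+\frac{K^{3/2}H^2}{N^{1/2}}\Big)\ll N^{5/14-\ve/2+o(1)}.
\]
For $H>N^{3/14}$ we have $K^2/H\le N^{5/14-2\ve}$. These bounds hold for every fixed $C$. Returning to (3.5),
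\[
B_C(M)\ll M^2N^{-\ve/2+o(1)}\qquad(N^{5/14}\ll M\ll N^{3/7}).
\]
By (3.4), this proves (2.5) in case (a). The Proposition is established, subject to Lemma 1.

\section{Further Estimates (I)}

We prove Lemma 1. For the weight (1.2), put $d_j=1$ if $j\in A$ and $d_j=b$ otherwise. Then in both cases
\[
\sigma(\theta)=\prod_{j<n}\sigma_j(b^j\theta),\qquad \sigma_j(t)=\Big|\frac1{d_j}\sum_{0\le u<d_j}e(ut)\Big|^\lambda,
\]
where $\lambda=2$ for (1.1) and $\lambda=1$ for (1.2).

Let $K_j=\sup_t\sum_{u\bmod b}\sigma_j(t+u/b)$. For (1.1), Parseval gives $K_j=b/d_j$. For (1.2), $K_j=b$ if $j\in A$, and $K_j\le C_0\log b$ otherwise. So $\prod K_j\le K$.

For a window $\mathcal W=[i,i+\ell)\subset[0,n)$, put
\[
\sigma_{\mathcal W}(t)=\prod_{j\in\mathcal W}\sigma_j(b^{j-i}t),\qquad K_{\mathcal W}=\prod_{j\in\mathcal W}K_j .
\]
Then $\sigma(\theta)\le\sigma_{\mathcal W}(b^i\theta)$. Summing over one digit of $u$ at a time gives $\sum_{u\bmod b^\ell}\sigma_{\mathcal W}(t+u/b^\ell)\le K_{\mathcal W}$. Hence $\int_0^1\sigma_{\mathcal W}\le K_{\mathcal W}b^{-\ell}$. The full window gives (i).

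The function $\sigma_{\mathcal W}$ is the modulus of a trigonometric polynomial of degree $O(b^\ell)$. By the Sobolev--Gallagher inequality and Bernstein's inequality in $L^1$, its sum over a $\Delta$-separated set is $O((\Delta^{-1}+b^\ell)\int\sigma_{\mathcal W})$. Since $(q,b)=1$, the points $b^i(a/q+\beta)$ in (ii) are $(2Q)^{-2}$-separated. So the sum in (ii) is
\[
\ll K_{\mathcal W}(1+Q^2b^{-\ell})\quad\text{for every window }\mathcal W.\tag{5.1}
\]
We choose the window according to the size of $Q$.

\begin{itemize}
\item If $Q\le N^{1/4}/b$, take $1\le\ell\le n/2$ with $b^\ell\asymp Q^2$. There are at least $2n/(3\ell)$ disjoint windows of this length. One of them has $K_{\mathcal W}\le b^{3\ell/7}\ll Q^{6/7}$.
\item If $N^{1/4}/b<Q\le N^{1/3}$, take $\ell=\lfloor n/2\rfloor$ and a window with $K_{\mathcal W}\le N^{1/7}$. Then (5.1) is $O(QN^{-1/42})$.
\item If $N^{1/3}<Q\le N^{2/3}$, take $\ell=n$. Then (5.1) is $O(Q^{6/7}+QN^{-1/21})$.
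\end{itemize}
Each bound is $O(Q^{13/14})$, which proves (ii).

For (iii), note that $d_j=1$ implies $K_j=b$, so this happens for at most $2n/7$ positions. At least $n/5$ positions $j\le n/2$ therefore have $d_j\ge2$. For each of them, $\|b^j(a/q+\beta)\|\ge1/(2q)$, and the corresponding factor of $\sigma$ is at most $1-c/q^2$. This proves (iii).

\section{Further Estimates (II)}

Let $P^-(x)$ be the least prime factor of $x$. Call $x$ \emph{rough} if $P^-(x)\ge N^\eta$. Let $F_0$ be $2\kappa$ times the indicator function of the integers in $(N/2,N]$ coprime to $b$.

\begin{lemma}
For small $\eta$, with an implied constant independent of $\eta$,
\[
\sum_{\substack{d\le N^{9/14}\\ d\ \rm rough}}\Big|\sum_{\substack{d\mid x\\ x\ \rm rough}}\big(F(x)-F_0(x)\big)\Big|\ll\big(\eta^{-2}e^{-1/(200\eta)}+o(1)\big)\frac N{\log N}.
\]
\end{lemma}

We use the fundamental lemma of the sieve [I-K, Lemma 6.3] in the following form. Let $P$ be a product of distinct primes below $z$, and let $y\ge1$. There are weights $|\lambda^\pm_d|\le1$, supported on $d\mid P$ with $d\le z^y$, such that the functions $\Lambda^\pm(x)=\sum_{d\mid x}\lambda_d^\pm$ satisfy
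\[
\Lambda^-(x)\le1_{(x,P)=1}\le\Lambda^+(x),\qquad\sum_d\frac{\lambda_d^\pm}d=(1+O(e^{-y}))\prod_{p\mid P}\Big(1-\frac1p\Big).
\]

\begin{proof}
The saving in (1.3) is weak for small moduli, so we sieve in two stages. Let $z=\exp(\sqrt n)$, let $P$ be the product of the primes below $z$ not dividing $b$, and let $V_1=\prod_{p\mid P}(1-1/p)$. Take weights as above with $z^y=N^{1/100}$.

For $m\le N^{13/20}$ coprime to $bP$,
\[
\sum_{m\mid x}F(x)\Lambda^\pm(x)=\sum_d\frac{\lambda_d^\pm}{dm}\sum_{u\bmod dm}\hat F\Big(\frac u{dm}\Big)=\frac{N^\pm}m+r_m^\pm .
\]
Here $N^\pm=\sum F\Lambda^\pm$ comes from the fractions whose reduced denominator divides $d$. All other fractions have reduced denominator at least $z$. The product $dm\le N^{2/3}$ determines $d$ and $m$, so (1.3) gives $\sum_m|r_m^\pm|\ll Nnz^{-1/14}$.

Next,
\[
N^\pm=\sum_{(q,b)=1}c_q^\pm\sums_a\hat F(a/q),\qquad c_q^\pm=\sum_{q\mid d}\frac{\lambda_d^\pm}d\ll\frac nq .
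\]
The number $c_q^\pm$ is the mean value of $\Lambda^\pm(x)e(-x/q)$. Since $\Lambda^+-\Lambda^-$ has mean $O(e^{-c\sqrt n})$, for $q<z$ we have
\[
c_q^\pm=V_1\mu(q)/\phi(q)+O(e^{-c\sqrt n}).
\]
Use this for $q\le\exp(n^{1/3})$, and use (1.3) for larger $q$. Then $N^\pm=N_1+O(Nn^{-10})$, where
\[
N_1=V_1\sum_{\substack{q\le\exp(n^{1/3})\\(q,b)=1}}\frac{\mu(q)}{\phi(q)}\sums_a\hat F(a/q)=(1+o(1))V_1N .
\]
As $F\ge0$, it follows that
\[
\sum_{\substack{m\le N^{13/20}\\(m,bP)=1}}\Big|\sum_{m\mid x,\ (x,P)=1}F(x)-\frac{N_1}m\Big|\ll Nn^{-9}.\tag{6.1}
\]

Now apply the fundamental lemma to the primes in $[z,N^\eta)$, with level $N^{1/200}$. Note that $\frac9{14}+\frac1{200}<\frac{13}{20}$. For rough $d\le N^{9/14}$ we get
\[
\sum_{d\mid x,\ x\text{ rough}}F(x)=\big(1+O(e^{-1/(200\eta)})+o(1)\big)\frac{VN}d+r_d,\qquad V=\prod_{p<N^\eta,\ p\nmid b}\Big(1-\frac1p\Big).
\]
By (6.1), $\sum|r_d|\ll Nn^{-9}$. The same formula holds for $F_0$, directly from the fundamental lemma. Finally $V\ll1/(\eta\log N)$ and $\sum1/d\ll1/\eta$.
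\end{proof}

\section{Conclusion of the Argument}

Let $\mathcal D$ consist of the products $d=p_1\cdots p_j$, $j\ge0$, with $N^{1/2}\ge p_1>\dots>p_j\ge N^\eta$ and
\[
p_1\cdots p_{i-1}p_i^2\le N^{9/14}\quad\text{for every even }i\le j.\tag{7.1}
\]
Every $d\in\mathcal D$ is at most $N^{9/14}$. Call $p_1\cdots p_j$ \emph{terminal} if its primes satisfy the same size and order conditions, $j$ is even, and (7.1) fails for $i=j$ only.

Let $t(x)$ count the terminal divisors of $x$ with $p_j=P^-(x)$. Apply inclusion--exclusion to the primes up to $N^{1/2}$, and group the divisors by the first failure of (7.1). For rough $x\in[N/b,N]$ this gives
\[
1_{x\text{ prime}}=\sum_{d\mid x,\ d\in\mathcal D}\mu(d)+t(x).\tag{7.2}
\]
We sum (7.2) against $F$ and against $F_0$. By Lemma 5, the first terms on the right agree up to an arbitrarily small multiple of $N/\log N$, if $\eta$ is small.

Define the \emph{size} of an integer $m$ to be $14\log m/\log N$. Call $x$ \emph{good} if it has a divisor of size in $(5,6)$ or a prime factor of size in $(4,6)$.

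Write the pairs counted by $t(x)$ as $x=p_1\cdots p_jq_1\cdots q_l$, and keep only those with $x$ good and $q_1>\dots>q_l>p_j$. Make all the defining inequalities strict. For each $j$ and $l$, the sizes of the primes then range over an open set. Any compact part of it is covered by finitely many small boxes of type (a) or (b) contained in the open set.

Use a partition of unity by product functions, and recall that $F\ge0$. The Proposition shows that the good terms contribute at least as much for $F$ as for $F_0$, up to $o(N/\log N)$. Indeed, (1.6) holds for $F_0$ by the prime number theorem, and repeated primes and the boundaries of the regions are negligible for $F_0$. Discarding the other terms for $F$, we obtain
\[
\sum_pF(p)\ge\big(1-\mathcal L-O(\eta^{-2}e^{-1/(200\eta)})-o(1)\big)\frac{\kappa N}{\log N}.\tag{7.3}
\]
Here $\mathcal L\kappa N/\log N$ is the asymptotic contribution to $\sum F_0t$ of the $x$ that are not good. We show that $\mathcal L<0.73$.

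Let $u_1>\dots>u_j$ be the sizes of $p_1,\dots,p_j$, and put $U_i=u_1+\dots+u_i$. The terms with $l=0$ are negligible for $F_0$. By Buchstab's asymptotic formula, the others have density
\[
14\,\omega\Big(\frac{14-U_j}{u_j}\Big)\frac{du_1\cdots du_j}{u_1\cdots u_{j-1}u_j^2}.\tag{7.4}
\]
Here $\omega(y)=0$ for $y<1$, $\omega(y)=1/y$ on $[1,2]$, and $\omega(y)=(1+\log(y-1))/y$ on $[2,3]$. Also $\omega(y)\le0.57$ for all $y\ge2$.

We ignore sets of measure zero. If $x$ is not good, then no subsum of the $u_i$ lies in $(5,6)$ or, by passing to the complementary divisor, in $(8,9)$. No $u_i$ lies in $(4,6)$. In particular $U_{j-1}\le9$ implies $U_{j-1}\le8$. Moreover
\[
u_j\ge1,
\]
since otherwise $U_j<9$, hence $U_j\le8$, contradicting $U_j+u_j>9$.

\medskip\noindent{\bf The terms $j=2$.} Write $(u_1,u_2)=(u,v)$. We have $9<u+2v\le14$ and $v\le4$. Either $u\le4$ or $6\le u\le7$.

If $u\le4$, then $(9-u)/2<v<u$. The argument of $\omega$ is at least $3/2$, so the contribution is at most
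\[
\frac{28}3\int_3^4\Big(\frac2{9-u}-\frac1u\Big)\frac{du}u=\frac{28}3\Big(\frac29\log\frac85-\frac1{12}\Big)<0.198 .
\]

If $u\ge6$ and $u+v\le8$, the argument of $\omega$ is at least $3$. The contribution is at most
\[
14(0.57)\int_6^7\Big(\frac2{9-u}-\frac1{8-u}\Big)\frac{du}u=7.98\Big(\frac29\log\frac74-\frac18\log\frac73\Big)<0.148 .
\]

If $u\ge6$ and $u+v\ge9$, then $v\ge2$ and the cofactor has size $14-u-v\le5$. So it has at most two prime factors. If it is prime, its size is at most $4$, and the contribution is at most
\[
\int_6^7\!\int_{10-u}^{7-u/2}\frac{14\,dv\,du}{uv(14-u-v)}\le\frac{14}{48}\int_6^7\log\frac4{10-u}\,du=\frac7{24}\Big(1-3\log\frac43\Big)<0.040 .
\]
If it has two prime factors, then $9-u\le v\le(14-u)/3$. This is a triangle of area $1/12$ on which $uv^2\ge26$. The relevant part of $\omega(y)$ is $y^{-1}\log(y-1)<0.163$, as $y\le5/2$. The contribution is below $0.008$.

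\medskip\noindent{\bf The terms $j=4$.} Again write $(u_1,u_2)=(u,v)$, so that $u+2v\le9$. From $U_3\le8$ and $u_4\ge1$ we get $u\le4$. From $9<U_3+2u_4\le\frac53U_3$ we get $U_3\ge6$. Put
\[
h(y)=\iint_{1\le u_4<u_3\le y}\frac{du_3\,du_4}{u_3u_4^2}=\log y-1+\frac1y .
\]

If $u+v\ge6$, then $u_3\le2$ and the argument of $\omega$ is at least $2$. The point $(u,v)$ lies in the triangle with vertices $(3,3)$, $(4,2)$, $(4,\frac52)$, which has area $1/4$ and on which $uv\ge8$. The contribution is at most
\[
14(0.57)h(2)/32<0.049 .
\]

If $u+v\le5$, then $v\le5/2$ and $u\ge\max(v,6-2v)$. The argument of $\omega$ is at least $8/5$. The contribution is at most
\[
\frac{35}4\int_1^{5/2}\frac{h(v)}v\log\frac{5-v}{\max(v,6-2v)}\,dv .
\]
The function $h(v)/v$ increases on this range. At $v=\frac32,2,\frac52$ it is less than $0.0481$, $0.0966$, $0.1266$ respectively. The logarithm is convex on $[1,2]$ and on $[2,\frac52]$. At $v=1,\frac32,2,\frac52$ it equals $0,\log\frac76,\log\frac32,0$. The trapezoidal rule therefore bounds the contribution by
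\[
\tfrac{35}4\,(0.0481\cdot0.0386+0.0966\cdot0.1400+0.1266\cdot0.1014)<0.247 .
\]

\medskip\noindent{\bf The terms $j\ge6$.} Put $y_i=u_i-1\ge0$.

For $j=6$, condition (7.1) gives $y_1+y_2+y_3+2y_4\le4$. With the ordering of the $y_i$, this defines a simplex of volume $4^6/(6!\cdot2\cdot3\cdot5^3)<0.0076$. Since $U_6+u_6>9$, the denominator in (7.4) is at least $1+\sum y_i+y_6>3$. The contribution is below $0.036$.

For $j=8$ we have $y_1+\dots+y_5+2y_6\le2$. The volume is $2^8/(8!\cdot5!\cdot7^3)$, and the contribution is below $0.001$. For $j\ge10$, condition (7.1) with $i=8$ leaves a set of measure zero.

\medskip
Altogether,
\[
\mathcal L<0.198+0.148+0.040+0.008+0.049+0.247+0.036+0.001=0.727 .
\]
Fix $\eta$ small enough in (7.3). For large $n$ we obtain
\[
\sum_pF(p)\ge\frac{\kappa N}{4\log N}.
\]
Since $F$ is supported on $S$ and $F\le K\le b^r\gamma^s$, the set $S$ contains at least $b^{n-r}\gamma^{-s}/(4\log N)$ primes. Finally $s\le r$, so (0.2) implies (0.1). This proves Theorem 1.

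\end{document}
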